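# A linear-time approximation scheme for one-sided local crossing minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In one-sided local crossing minimization, a bipartite graph is drawn on two parallel lines and the order on one line is fixed. The task is to order the other line so as to minimize the maximum number of crossings on an edge. The best previously known approximation ratio is 3. We give a deterministic $(1+\varepsilon)$-approximation that runs in time $2^{\tilde O(1/\varepsilon)}m$ on every graph with $m$ edges. We also decide in time $2^{O(k)}m$ whether the optimum is at most $k$. Finally, a linear-size reduction from 3-SAT shows that the problem is NP-hard already for forests of stars with three leaves. The reduction also gives nearly matching conditional lower bounds for both algorithms.

## 1. Introduction

An instance is a bipartite graph $G=(X,Y,E)$ with $m$ edges and no isolated vertices, together with a linear order on $X$. Given a linear order $\pi$ of $Y$, edges $xy$ and $x'y'$ with $x<x'$ *cross* if $y'$ strictly precedes $y$. Edges with a common endpoint do not cross. Let $\mathrm{cr}_\pi(e)$ be the number of edges crossing $e$, and put

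$$\mathrm{lcr}(\pi)=\max_{e\in E}\mathrm{cr}_\pi(e),\qquad \mathrm{OPT}=\min_\pi \mathrm{lcr}(\pi).$$

A *forest of $d$-stars* is an instance in which all vertices of $X$ have degree 1 and all vertices of $Y$ have degree $d$.

### Previous results

Kobayashi, Okada and Wolff [2] showed that $\mathrm{OPT}\le k$ can be decided in time $2^{O(k^2\log k)}m^{O(1)}$ (the bound in the current arXiv version). Giannopoulos et al. [1] proved the following.

* A variant of the Eades–Wormald median heuristic [3] returns an order with $\mathrm{lcr}\le 3\,\mathrm{OPT}$. No median heuristic has a better ratio.
* The problem is NP-hard for forests of stars of unbounded degree.
* The problem is solvable in polynomial time for forests of 2-stars.

They ask whether a ratio below 3, or even a polynomial-time approximation scheme, is possible. They also ask for the complexity when the degrees in $Y$ are bounded. To my knowledge, these are the best known results and both questions have remained open.

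### New results

We answer both questions. Running times refer to the word RAM.

**Theorem 1.** There is a deterministic algorithm that, given any instance and $\varepsilon\in(0,1]$, computes an order $\pi$ with $\mathrm{lcr}(\pi)\le(1+\varepsilon)\,\mathrm{OPT}$ in time

$$2^{O(\varepsilon^{-1}\log^5(2/\varepsilon))}\cdot m .$$

**Theorem 2.** Whether $\mathrm{OPT}\le k$ can be decided in time $2^{O(k+1)}m$.

**Theorem 3.** For every fixed $d\ge3$, deciding $\mathrm{OPT}\le k$ is NP-complete for forests of $d$-stars. More precisely, a 3-CNF formula with $N$ variables and clauses in total can be transformed in polynomial time into an equivalent instance of this kind with $m,k=O(N)$.

Together with the 2-star algorithm of [1], Theorem 3 settles the complexity for forests of $d$-stars for every $d$.

**Corollary 4.** Let $T$ be nondecreasing. Suppose that forests of 3-stars admit an approximation scheme with running time $T(1/\varepsilon)\,m^{O(1)}$, or a decision algorithm with running time $T(k)\,m^{O(1)}$. Then 3-SAT can be solved in time $T(O(N))\,N^{O(1)}$.

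*Proof.* Apply Theorem 3. The objective is integral, so a $(1+\frac1{k+1})$-approximation decides whether $\mathrm{OPT}\le k$. ∎

Thus the exponents in Theorems 1 and 2 cannot be lowered to $O(\varepsilon^{-(1-\delta)})$ or $O(k^{1-\delta})$, for any $0<\delta<1$, unless 3-SAT can be solved in time $2^{O(N^{1-\delta})}$. This implication does not rely on the Exponential-Time Hypothesis. See [9] for lower bounds of this form.

**Idea of the scheme.** We represent each edge as a point in a coarse grid. Its column is determined by its end in $X$, and its row by the position of its end in $Y$. Crossing counts then become, up to a small error, counts of points in three rectangles. In an optimal order all points lie near the diagonal, so $Y$ splits into groups that interact only with nearby groups. The rectangle counts of each group are approximated by one of $2^{\tilde O(1/\varepsilon)}$ *sketches*. A dynamic program chooses the sketches, and linear programming with discrepancy rounding realizes them.

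Guessing coarse statistics, solving a linear program and rounding is the approach of Arora, Frieze and Kaplan [6] to dense arrangement problems. Here the error must be at most $\varepsilon\,\mathrm{OPT}$ on every edge, with no density assumption.

## 2. Preliminaries

For $x\in X$, let $F(x)$ be the total degree of the vertices before $x$. For an order $\pi$ and $y\in Y$, let $p(y)$ be the total degree of the vertices before $y$ in $\pi$.

**Lemma 5.** In every order, every edge $xy$ satisfies

$$F(x)-p(y)\le \mathrm{cr}_\pi(xy)+\deg(y)-1,\qquad p(y)-F(x)\le \mathrm{cr}_\pi(xy)+\deg(x)-1 .$$

*Proof.* Consider the $F(x)$ edges whose end in $X$ precedes $x$. At most $p(y)$ of them end before $y$, at most $\deg(y)-1$ end at $y$, and the others cross $xy$. The second inequality is symmetric. ∎

The next lemma extends the degree reduction for $X$ in [2] to both sides.

**Lemma 6.** Given an integer $K\ge1$, one can compute in linear time a subgraph $G'$ with the following properties.

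(a) Every order for $G'$ with $\mathrm{lcr}\le K$ extends in linear time to an order for $G$ with the same value of $\mathrm{lcr}$.

(b) If $\mathrm{OPT}(G)\le K$, then all degrees in $G'$ are at most $7K$.

*Proof.* First, for each $y\in Y$ of degree greater than $2K+2$, keep only its first $K+1$ and its last $K+1$ edges. Next, for each $x\in X$ with more than $2K+1$ neighbours of degree 1, delete all but $2K+1$ of those neighbours. Discard isolated vertices.

(a) Undo the deletions in reverse order, treating one vertex $x$ or $y$ at a time. We show that the restored edges are uncrossed.

For $x$, insert the deleted neighbours immediately after the middle one of its $2K+1$ retained degree-1 neighbours. An edge crossing a restored edge would cross the edges from $x$ to the first $K+1$, or to the last $K+1$, of these retained neighbours. This contradicts $\mathrm{lcr}\le K$.

For $y$, an edge crossing a restored edge would cross the first $K+1$ or the last $K+1$ edges of $y$. This is again impossible.

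(b) The subgraph $G'$ has an order with $\mathrm{lcr}\le K$. Suppose that $x$ has $2K+3$ neighbours of degree at least 2. The middle one has an edge not incident to $x$, and this edge crosses $K+1$ edges at $x$, a contradiction. Hence $\deg(x)\le(2K+2)+(2K+1)\le7K$. Degrees in $Y$ are at most $2K+2$. ∎

When all degrees are at most $7K$, we have two facts.

* **(F1)** In every order with $\mathrm{lcr}\le K$, every edge $xy$ satisfies $|p(y)-F(x)|\le 8K$.
* **(F2)** For every real interval $J$ of length $\ell$, at most $\ell+7K$ edges $xy$ have $F(x)\in J$.

Fact (F1) follows from Lemma 5. For (F2), let $x_1$ and $x_2$ be the first and last vertices with $F$-value in $J$. The number of edges in question is $F(x_2)-F(x_1)+\deg(x_2)$.

## 3. The approximation scheme

### 3.1 Fixing the scale

Compute the 3-approximate order $\pi_0$ of [1]. It sorts $Y$ by three integer keys: the median neighbour, a degree class, and then another neighbour or the degree. With radix sort this takes linear time.

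We estimate $\mathrm{lcr}(\pi_0)$ in linear time by comparing inversions with displacements, in the spirit of Diaconis and Graham [7]. Let $a(e)$ be the rank of $e=xy$ in the lexicographic order by $(x,y)$, and let $b(e)$ be its rank in the lexicographic order by $(y,x)$. Put $\Delta=\max_e|a(e)-b(e)|$.

Two edges cross exactly when these two rankings disagree on them. Hence $\Delta\le\mathrm{lcr}(\pi_0)$. Conversely, if $e'$ crosses $e$, then

$$a(e)<a(e')<b(e)+\Delta\qquad\text{or}\qquad b(e)-\Delta<a(e')<a(e).$$

Hence $\mathrm{lcr}(\pi_0)\le2\Delta$.

If $\Delta=0$, return $\pi_0$. Otherwise put $K=4\Delta$, so that

$$2\,\mathrm{OPT}\le K\le12\,\mathrm{OPT}. \tag{1}$$

Apply Lemma 6. From now on we work in $G'$, so (F1) and (F2) hold. For the analysis, fix an optimal order $\pi^*$ of $G'$. Let $k^*\le\mathrm{OPT}$ be its value, and let $p$ refer to $\pi^*$.

Let $B$ be the least power of two with $B\ge2^{16}/\varepsilon$, and set

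$$h=\frac{32K}{B},\qquad L=\log_2B+3,\qquad \eta=\frac{h}{8L^4}.$$

The numbers $h$ and $\eta$ are rational and may be smaller than 1. We will find an order of value at most $k^*+108h$.

### 3.2 The grid

Define the *column* of $x\in X$ and the *optimal row* of $y\in Y$ by

$$\mathrm{col}(x)=\Big\lfloor\frac{F(x)}h\Big\rfloor+\Big\lfloor\frac{F(x)+\deg(x)}h\Big\rfloor,\qquad
\tau^*(y)=\Big\lfloor\frac{p(y)}h\Big\rfloor+\Big\lfloor\frac{p(y)+\deg(y)}h\Big\rfloor .$$

Both functions are nondecreasing along their respective orders. The algorithm knows $\mathrm{col}$ but not $\tau^*$.

* **(F3)** If a column, or a row of $\tau^*$, contains at least two vertices, then the total degree of its vertices is less than $h$.

To see this, let $x<x'$ be the first and last vertices of a column. Each of the two floors is nondecreasing, so each has the same value at $x$ and at $x'$. Since $F(x)\le F(x)+\deg(x)\le F(x')$, all four floors are equal. Thus $F(x')+\deg(x')-F(x)<h$. The argument for rows is identical.

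A *matrix* is a finitely supported function $\mu:\mathbb Z^2\to\mathbb R$, with arguments written as (column, row). We write $\mu(Q)$ for its sum over a set $Q$, and call $\mu(\mathbb Z^2)$ its *mass*. A *rectangle* is a product of two possibly unbounded intervals. We use the norm

$$\|\mu\|=\max_{Q\text{ a rectangle}}|\mu(Q)| .$$

Let $n_y(i)$ be the number of neighbours of $y$ in column $i$. Let $M_{y,t}$ be the matrix with entry $n_y(i)$ at $(i,t)$ for every $i$, and with zeros outside row $t$.

An *assignment* is a map $\tau:Y\to\mathbb Z$. It places the edge $xy$ in the cell $(\mathrm{col}(x),\tau(y))$. The matrix $\mu^\tau=\sum_yM_{y,\tau(y)}$ counts the edges in each cell. Define

$$R(i,t)=\{(i',t'):i'>i,\ t'<t\}\ \cup\ \{(i',t'):i'<i,\ t'>t\}\ \cup\ (\mathbb Z\times\{t\}).$$

This is a disjoint union of three rectangles. For any matrix $\mu$, put

$$\mathrm{cost}_\mu(y,t)=\max_{i:\,n_y(i)>0}\mu(R(i,t))-\deg(y).$$

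**Lemma 7.**

(a) Let $\tau$ be any assignment, and let $\pi$ sort $Y$ by $\tau$, breaking ties arbitrarily. Then every edge $xy$ satisfies $\mathrm{cr}_\pi(xy)\le\mathrm{cost}_{\mu^\tau}(y,\tau(y))+h$.

(b) Every $y\in Y$ satisfies $\mathrm{cost}_{\mu^{\tau^*}}(y,\tau^*(y))\le k^*+h$.

*Proof.* (a) An edge $x'y'$ crossing $xy$ either lies in $R(\mathrm{col}(x),\tau(y))$, or has $x'\ne x$ and $\mathrm{col}(x')=\mathrm{col}(x)$. By (F3), fewer than $h$ edges are of the second kind. The $\deg(y)$ edges at $y$ lie in $R(\mathrm{col}(x),\tau(y))$ and do not cross $xy$.

(b) Let $x$ be a neighbour of $y$. By monotonicity, all edges in the two quadrants of $R(\mathrm{col}(x),\tau^*(y))$ cross $xy$ in $\pi^*$. By (F3), row $\tau^*(y)$ contains fewer than $h$ edges not incident to $y$. ∎

### 3.3 Groups

By (F1) and the degree bound, every edge $xy$ satisfies

$$|\mathrm{col}(x)-\tau^*(y)|\le\frac{16K+7K}{h}+2=\frac{23}{32}B+2\le B. \tag{2}$$

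Let $Y_g$ consist of the vertices of $Y$ whose leftmost neighbour has its column in $[gB,(g+1)B)$. Columns lie in $[0,2m/h]$, so it suffices to consider $0\le g\le\Gamma:=\lfloor m/(16K)\rfloor$. Put

$$I_g=[(g-1)B,(g+3)B)\cap\mathbb Z .$$

Let $y\in Y_g$. By (2), $\tau^*(y)\in[(g-1)B,(g+2)B)\subseteq I_g$. Applying (2) again, all neighbours of $y$ have columns in $[gB,(g+3)B)\subseteq I_g$.

The $F$-values of two vertices with columns in $[gB,(g+3)B)$ differ by at most $\frac12\big((3B+2)h+7K\big)\le56K$. So (F2) gives

$$\sum_{y\in Y_g}\deg(y)\le64K=2Bh. \tag{3}$$

Call an assignment $\tau$ *local* if $\tau(Y_g)\subseteq I_g$ for all $g$. In particular, $\tau^*$ is local. For a local assignment, the matrix

$$\mu_g^\tau=\sum_{y\in Y_g}M_{y,\tau(y)}$$

is supported on $I_g^2$ and has mass at most $2Bh$.

**Lemma 8.** Let $\tau$ be local. For each $g$, let $\nu_g$ be a matrix supported on $I_g^2$ with $\|\mu^\tau_g-\nu_g\|\le\delta$, where $\nu_g=0$ for $g\notin[0,\Gamma]$. Put $\bar\nu_g=\nu_{g-3}+\dots+\nu_{g+3}$. Then for all $y\in Y_g$ and $t\in I_g$,

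$$|\mathrm{cost}_{\mu^\tau}(y,t)-\mathrm{cost}_{\bar\nu_g}(y,t)|\le21\delta .$$

*Proof.* If $n_y(i)>0$, then $(i,t)\in I_g^2$. If $|g'-g|\ge4$, then $I_{g'}$ lies entirely before or entirely after $I_g$, so $I_{g'}^2$ is disjoint from $R(i,t)$. Each of the remaining seven groups contributes an error of at most $\delta$ on each of the three rectangles of $R(i,t)$. ∎

### 3.4 Rounding and sketches

The next lemma combines the Beck–Fiala argument [4] with dyadic rectangles, as in Beck [5]. We include a proof of the version we need.

**Lemma 9.** Suppose we are given finitely many items $j$, each with finitely many options $o$. Each option has a nonnegative rational matrix $H_{j,o}$, supported on $I_g^2$ and of mass at most $\eta$. Let $z_{j,o}\ge0$ be rationals with $\sum_oz_{j,o}=1$ for every $j$. Then in polynomial time one can choose an option $o(j)$ for every item so that

$$\Big\|\sum_jH_{j,o(j)}-\sum_{j,o}z_{j,o}H_{j,o}\Big\|\le h .$$

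*Proof.* The interval $I_g$ has $4B=2^{L-1}$ points. Its *dyadic intervals* are those obtained by repeated halving, including $I_g$ itself. Every point lies in $L$ of them, and every subinterval of $I_g$ is a disjoint union of at most $2L$ of them. A *dyadic rectangle* is a product of two dyadic intervals. Thus every cell lies in $L^2$ dyadic rectangles, and every rectangle inside $I_g^2$ is a disjoint union of at most $4L^2$ of them.

We modify $z$ in rounds. The *value* of a rectangle $Q$ is $\sum z_{j,o}H_{j,o}(Q)$. A variable is *floating* if it lies strictly between 0 and 1. All other variables are frozen. A dyadic rectangle $Q$ is *active* if

$$\sum_{(j,o)\text{ floating}}H_{j,o}(Q)>2\eta L^2 .$$

We maintain the equations $\sum_oz_{j,o}=1$, and we keep every active rectangle at its original value.

Suppose that $f>0$ variables are floating. For each option, the sum of $H_{j,o}(Q)$ over all dyadic $Q$ is at most $\eta L^2$. Hence fewer than $f/2$ rectangles are active. An item with a floating variable has at least two of them, so at most $f/2$ item equations involve floating variables.

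The maintained conditions therefore cut out a nonempty polytope in $[0,1]^f$ by fewer than $f$ equations. Every vertex of this polytope has a coordinate in $\{0,1\}$. Move to a vertex, which freezes at least one more variable, and repeat. Each polytope is described by the original data and the frozen 0/1 values, so the process takes polynomial time.

A dyadic rectangle that is inactive stays inactive. When it is first inactive it still has its original value, and afterwards its value changes by at most $2\eta L^2$. So the final error on any rectangle is at most $4L^2\cdot2\eta L^2=h$. ∎

A *sketch for group $g$* is a matrix supported on $I_g^2$ whose entries are nonnegative integer multiples of $\eta$ and whose mass is at most $3Bh=24BL^4\eta$. A sketch corresponds to a multiset of at most $24BL^4$ cells. So the number of sketches for one group is at most

$$(16B^2+1)^{24BL^4}=2^{O(BL^5)}. \tag{4}$$

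**Lemma 10.** For every local assignment $\tau$ and every $g$, some sketch $\nu$ satisfies $\|\mu_g^\tau-\nu\|\le h$.

*Proof.* For each cell $c\in I_g^2$, write $\mu_g^\tau(c)=\eta(u_c+z_c)$ with $u_c\in\mathbb Z_{\ge0}$ and $0\le z_c<1$. Make $c$ an item with two options: mass $\eta$ at $c$, with weight $z_c$, and the zero matrix, with weight $1-z_c$. Apply Lemma 9 and add back the entries $\eta u_c$. The result is within $h$ of $\mu_g^\tau$. In particular, its mass is at most $2Bh+h\le3Bh$. ∎

### 3.5 Realizing one sketch

**Lemma 11.** There is a deterministic routine with running time $2^{O(BL^5)}K$ that takes a group index $g$, a sketch $\nu$ for $g$, and sets $A(y)\subseteq I_g$ for $y\in Y_g$, and behaves as follows. Call a map $\tau:Y_g\to I_g$ *permitted* if $\tau(y)\in A(y)$ for all $y\in Y_g$.

(a) The routine either fails or returns a permitted $\tau$ with $\|\mu_g^\tau-\nu\|\le4h$.

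(b) It does not fail if some permitted $\sigma$ has $\|\mu_g^\sigma-\nu\|\le h$.

*Proof.* **Profiles.** For $y\in Y_g$ and $i\in I_g$, put

$$\varphi_y(i)=\frac1{8B^2}\Big\lfloor\frac{8B^2\,n_y(i)}{\deg(y)}\Big\rfloor .$$

Define $\tilde M_{y,t}$ and $\tilde\mu_g^\tau$ like $M_{y,t}$ and $\mu_g^\tau$, but with $\deg(y)\varphi_y(i)$ in place of $n_y(i)$. The matrix $M_{y,t}-\tilde M_{y,t}$ is nonnegative and has mass at most $4B\deg(y)/(8B^2)$. By (3), every $\tau:Y_g\to I_g$ satisfies

$$\|\mu_g^\tau-\tilde\mu_g^\tau\|\le h. \tag{5}$$

**Bundles.** Call $y$ *heavy* if $\deg(y)>\eta/2$, and *light* otherwise. By (3), there are at most $32BL^4$ heavy vertices. The *type* of a light vertex is the pair $(A(y),\varphi_y)$. There are at most $2^{4B}(8B^2+1)^{4B}=2^{O(BL)}$ types.

Greedily partition the light vertices of each type into *bundles*, closing a bundle as soon as its total degree exceeds $\eta/2$. Every bundle has total degree at most $\eta$. At most one bundle per type has total degree at most $\eta/2$, so there are $2^{O(BL)}$ bundles.

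For a bundle $b$, let $A(b)$ be the common set $A(y)$ of its members, and let $\tilde M_{b,t}=\sum_{y\in b}\tilde M_{y,t}$. This matrix has mass at most $\eta$.

**The routine.** Enumerate all choices of rows $\tau(y)\in A(y)$ for the heavy vertices. There are at most $(4B)^{32BL^4}=2^{O(BL^5)}$ choices. For each one, look for numbers $z_{b,t}\ge0$, where $t\in A(b)$, such that $\sum_tz_{b,t}=1$ for every bundle $b$ and

$$\Big\|\sum_{y\text{ heavy}}\tilde M_{y,\tau(y)}+\sum_{b,t}z_{b,t}\tilde M_{b,t}-\nu\Big\|\le2h. \tag{6}$$

This is a linear program, because (6) consists of two linear inequalities for each rectangle in $I_g^2$. If all these programs are infeasible, fail. Otherwise take a solution of one of them and round it by Lemma 9, with the bundles as items. Give each light vertex the row chosen for its bundle.

**Proof of (a).** The resulting $\tau$ is permitted. By (6), Lemma 9 and (5), we have $\|\mu_g^\tau-\nu\|\le2h+h+h$.

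**Proof of (b).** Consider the choice that agrees with $\sigma$ on the heavy vertices, and put

$$z_{b,t}=\frac{\sum_{y\in b,\ \sigma(y)=t}\deg(y)}{\sum_{y\in b}\deg(y)} .$$

All members of $b$ have the same profile, so $\sum_tz_{b,t}\tilde M_{b,t}=\sum_{y\in b}\tilde M_{y,\sigma(y)}$. The left side of (6) therefore equals $\|\tilde\mu_g^\sigma-\nu\|$, which is at most $2h$ by (5).

**Time.** Forming the bundles takes time $2^{O(BL)}K$. Each linear program has $2^{O(BL)}$ variables and constraints, and its coefficients have $O(L+\log K)$ bits. Solving it and rounding take time $2^{O(BL)}(\log K)^{O(1)}\le2^{O(BL)}K$. ∎

### 3.6 Choosing the sketches: proof of Theorem 1

Fix a threshold $\kappa$. Given a sequence of sketches $\nu_0,\dots,\nu_\Gamma$, define $\bar\nu_g$ as in Lemma 8, and put

$$A(y)=\{t\in I_g:\mathrm{cost}_{\bar\nu_g}(y,t)\le\kappa\}\qquad(y\in Y_g).$$

Call the sequence *accepted* if, for every $g$, the routine of Lemma 11 succeeds on $\nu_g$ and these sets.

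**If $\kappa\ge k^*+22h$, an accepted sequence exists.** By Lemma 10, choose sketches with $\|\mu_g^{\tau^*}-\nu_g\|\le h$. Lemmas 7(b) and 8 give

$$\mathrm{cost}_{\bar\nu_g}(y,\tau^*(y))\le k^*+h+21h\le\kappa\qquad(y\in Y_g).$$

So $\tau^*$ is permitted on every group, and Lemma 11(b) applies.

**An accepted sequence yields an order of value at most $\kappa+85h$.** Combine the maps returned by the routine into one local assignment $\tau$. Lemma 8 with $\delta=4h$ gives $\mathrm{cost}_{\mu^\tau}(y,\tau(y))\le\kappa+84h$ for every $y$. Sort $Y$ by $\tau$ and apply Lemma 7(a).

**Finding an accepted sequence.** The outcome of the routine for group $g$ depends only on the seven sketches $\nu_{g-3},\dots,\nu_{g+3}$. Build a layered graph whose layer $g$ consists of the 7-tuples on which the routine succeeds. Join tuples in consecutive layers if they agree on their six common sketches. Accepted sequences correspond exactly to paths through the layers $0,\dots,\Gamma$.

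By (4) and Lemma 11, building and searching this graph takes time

$$(\Gamma+1)\,2^{O(BL^5)}K=2^{O(BL^5)}m,$$

where we use $K=O(m)$.

**Conclusion.** Try $\kappa=h,2h,3h,\dots$ until an accepted sequence is found. This happens at some $\kappa<k^*+23h$, hence within $O(B)$ trials. By (1), the resulting order of $G'$ has value at most

$$k^*+108h\ \le\ \mathrm{OPT}+\frac{108\cdot32\cdot12}{B}\,\mathrm{OPT}\ \le\ (1+\varepsilon)\,\mathrm{OPT}\ \le\ K .$$

Lemma 6(a) extends it to an order of $G$ with the same value. Finally, $BL^5=O(\varepsilon^{-1}\log^5(2/\varepsilon))$. ∎

## 4. The exact algorithm: proof of Theorem 2

We restrict the Held–Karp style subset dynamic program of [1] to a small family of subsets.

Put $K=\max(k,1)$ and apply Lemma 6, which does not change the answer. Reject if some degree exceeds $7K$. Also reject if two neighbours of some $y\in Y$ have $F$-values differing by more than $16K$. These rejections are correct by Lemma 6(b) and (F1).

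Let $F_0(y)$ be the $F$-value of the leftmost neighbour of $y$. Call a set $S\subseteq Y$ of total degree $u$ a *candidate* if it contains every $y$ with $F_0(y)<u-8K$ and no $y$ with $F_0(y)>u+8K$.

By (F1), every prefix of an order with $\mathrm{lcr}\le k$ is a candidate, and the vertex $y$ following the prefix has $|F_0(y)-u|\le8K$. By (F2), at most $23K$ vertices satisfy this last inequality. A candidate is determined by $u$ and a subset of these vertices. Hence there are at most $(m+1)2^{23K}$ candidates.

Draw an arc from a candidate $S$ to a candidate $S\cup\{y\}$, where $y\notin S$, if both of the following hold:

* $|F_0(y)-u|\le8K$;
* every edge at $y$ has at most $k$ crossings when exactly the vertices of $S$ precede $y$.

The second condition depends only on $S$ and $y$. Orders with $\mathrm{lcr}\le k$ correspond exactly to paths from $\emptyset$ to $Y$.

Each arc can be tested locally. A vertex $y'$ with $F_0(y')<u-24K$ belongs to $S$, and all its neighbours precede all neighbours of $y$. A vertex $y'$ with $F_0(y')>u+24K$ does not belong to $S$, and all its neighbours follow all neighbours of $y$. Neither kind contributes crossings to the edges at $y$, and by (F2) only $O(K)$ other vertices remain. After sorting $Y$ by $F_0$, a search from $\emptyset$ therefore spends $K^{O(1)}$ time per candidate. ∎

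## 5. Hardness for stars of constant size: proof of Theorem 3

Membership in NP is clear. Fix $d\ge3$, and let $\Phi$ be a 3-CNF formula with $N$ variables and clauses in total. By a standard linear-size transformation, we may assume that it has at least one clause and that every clause has three distinct literals.

### 5.1 From 3-SAT to equations

We build a system of equations $\sum_{v\in C}\chi_v=0$ in unknowns $\chi_v\in\{\pm1\}$. We identify each equation with its set $C$ of unknowns.

* For every Boolean variable $u$, introduce unknowns $u,\bar u$ and the equation $\{u,\bar u\}$.
* Introduce one global unknown $f$.
* For every clause with literals $a,b,c$, introduce new unknowns $s,s'$ and the equation $\{a,b,c,f,s,s'\}$.

Negating a solution gives a solution, so we may assume $\chi_f=-1$. A clause equation can then be satisfied by a choice of $\chi_s,\chi_{s'}$ exactly when $\chi_a+\chi_b+\chi_c\ne-3$. So the system is solvable if and only if $\Phi$ is satisfiable. Its total size is $O(N)$.

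### 5.2 From equations to zero-sum tuples

A *signing* of a family of tuples gives each tuple a sign $\pm1$. The *signed count* of a value is the sum of these signs over all its occurrences as an entry. The signing is *balanced* if every signed count is zero.

Our entries lie in the free abelian group with basis elements $\alpha_C,\beta_C$ for every equation $C$, and $\lambda_v$ for every unknown $v$. Order this group lexicographically. This is a linear order that is compatible with addition and computable in polynomial time.

For each unknown we build a ring of triples. It is a zero-sum version of the truth-setting ring in the classical reduction to 3-dimensional matching [8]. Let $v$ occur in the equations $C_1,\dots,C_t$. For $1\le i\le t$, put

$$C_{t+i}=C_i,\qquad\gamma_i=\beta_{C_i},\qquad\gamma_{t+i}=-\beta_{C_i}.$$

Let $\rho_i=\lambda_v+\gamma_1+\dots+\gamma_i$ for $0\le i\le2t$, so that $\rho_{2t}=\rho_0$. For $1\le i\le2t$, let $\omega_i=-\rho_i-\alpha_{C_i}$ and create the triples

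$$T_{v,i}^+=(\rho_{i-1},\ \omega_i,\ \alpha_{C_i}+\gamma_i),\qquad T_{v,i}^-=(\rho_i,\ \omega_i,\ \alpha_{C_i}).$$

Each triple sums to zero. Append $d-3$ zeros to each of them. Over all unknowns, we obtain $2n$ zero-sum $d$-tuples, where $n=O(N)$.

**Lemma 12.** The tuples have a balanced signing if and only if the system of equations is solvable.

*Proof.* For a fixed $v$, the elements $\rho_1,\dots,\rho_{2t}$ are distinct. Indeed, $\rho_i-\lambda_v$ is the sum of a nonempty prefix of $\beta_{C_1},\dots,\beta_{C_t}$ if $i\le t$, and of a proper, possibly empty, suffix if $i>t$. Comparing $\beta$-coordinates shows that the $\omega_i$ are distinct as well. The coefficient of $\lambda_v$ separates the $\rho_i$ from the $\omega_i$, and both from all other entries.

So $\omega_i$ occurs exactly in $T^+_{v,i}$ and $T^-_{v,i}$, and $\rho_i$ occurs exactly in $T^-_{v,i}$ and $T^+_{v,i+1}$, with indices modulo $2t$. All these elements have signed count zero if and only if all $T^+_{v,i}$ have a common sign $\chi_v$ and all $T^-_{v,i}$ have sign $-\chi_v$.

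Suppose that this holds for every $v$. Then $\alpha_C+\beta_C$ and $\alpha_C-\beta_C$ each have signed count $\sum_{v\in C}\chi_v$. The element $\alpha_C$ has signed count $-2\sum_{v\in C}\chi_v$, and the padding value $0$ has signed count zero. The claim follows. ∎

Because the tuples sum to zero, balance can be tested with upper bounds alone. Let $w_1<\dots<w_q$ be the distinct entries, so $q\le2dn$. Given a signing and $0\le j\le q$, define

$$c_j=\#\{\text{occurrences of }w_{j+1},\dots,w_q\text{ in positive tuples}\}+\#\{\text{occurrences of }w_1,\dots,w_j\text{ in negative tuples}\}.$$

**Lemma 13.** A signing is balanced if and only if $c_j\le dn$ for all $0\le j\le q$. In that case all $c_j$ equal $dn$, and exactly $n$ tuples are positive.

*Proof.* Let $\sigma_i$ be the signed count of $w_i$. There are $2dn$ occurrences in total, so

$$c_j=dn+\tfrac12\Big(\sum_{i>j}\sigma_i-\sum_{i\le j}\sigma_i\Big).$$

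If the signing is balanced, then all $c_j$ equal $dn$. In particular $c_0=dn$, so $n$ tuples are positive.

Conversely, suppose that all $c_j\le dn$. The cases $j=0$ and $j=q$ give $\sum_i\sigma_i=0$. It follows that $U_j:=\sum_{i>j}\sigma_i\le0$ for all $j$, with $U_0=U_q=0$. Every tuple sums to zero, so summation by parts gives

$$0=\sum_{i=1}^q\sigma_iw_i=\sum_{j=1}^{q-1}U_j\,(w_{j+1}-w_j).$$

All differences $w_{j+1}-w_j$ are positive. Hence all $U_j$ vanish, and so do all $\sigma_i$. ∎

### 5.3 From tuples to a forest of $d$-stars

Put

$$P=4dn+1,\qquad k=(d-1)(P-1)+dn .$$

The forest has three kinds of stars.

* There are $P$ *frame stars*, with centres $y_1,\dots,y_P$. The leaves of $y_i$ are $\ell_i$, $r_i$, and a *block* $Z_i$ of $d-2\ge1$ further leaves. As in the reduction of [1], the two outer edges fix the position of the centre.
* There is one *tuple star* for each tuple, with one leaf for each entry. Let $W_j$ be the set of leaves whose entry is $w_j$.
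* There are *filler stars*, described below.

The order of $X$ consists of three consecutive zones.

1. The left zone is $\ell_1,\dots,\ell_P$, with $d-1$ filler leaves between every two consecutive ones.
2. The middle zone lists the blocks in reverse order $Z_P,\dots,Z_1$. For $j=1,\dots,q$, the set $W_j$ is inserted immediately after the $(dn+j)$-th block from the left. The order inside each block and each $W_j$ is arbitrary.
3. The right zone is $r_1,\dots,r_P$, with $d-1$ filler leaves between every two consecutive ones.

Each outer zone has $(d-1)(P-1)$ filler leaves, which is a multiple of $d$. Going from left to right, group them $d$ at a time into filler stars. The result is a forest of $d$-stars with $m,k=O(N)$.

Since $q\le2dn$, at least $dn$ blocks precede $W_1$ and at least $dn$ blocks follow $W_q$. Moreover, for every $j\in\{0,\dots,q\}$, some block has exactly $W_1,\dots,W_j$ to its left.

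**An order with $\mathrm{lcr}\le k$ gives a balanced signing.** Counting leaves gives $F(\ell_i)=d(i-1)$ and

$$F(r_i)=\big[d(P-1)+1\big]+\big[(d-2)P+2dn\big]+d(i-1)=d(i-1)+2k+d-1 .$$

Lemma 5 for the edge $\ell_iy_i$ gives $p(y_i)\le d(i-1)+k$. For the edge $r_iy_i$, it gives $p(y_i)\ge d(i-1)+k$. Hence $p(y_{i+1})=p(y_i)+d$, and the centres $y_1,\dots,y_P$ appear consecutively in this order.

Call a tuple positive if its centre precedes $y_1$. Otherwise its centre follows $y_P$, and we call it negative.

An edge from $y_i$ to $Z_i$ crosses exactly $d-1$ edges of every other frame star $y_{i'}$. For $i'<i$, these are the edges to $Z_{i'}$ and $r_{i'}$. For $i'>i$, they are the edges to $\ell_{i'}$ and $Z_{i'}$. If exactly $W_1,\dots,W_j$ lie to the left of $Z_i$, the edge also crosses exactly $c_j$ edges of tuple stars. Hence

$$(d-1)(P-1)+c_j\le k\qquad\text{for every }j\in\{0,\dots,q\}.$$

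That is, $c_j\le dn$ for all $j$. By Lemma 13, the signing is balanced.

**A balanced signing gives an order with $\mathrm{lcr}\le k$.** Order the centres as follows: the left filler stars from left to right, the $n$ positive tuple stars, $y_1,\dots,y_P$, the $n$ negative tuple stars, and the right filler stars from left to right. We check each kind of edge.

* A left filler edge crosses only edges of the form $\ell_iy_i$, and a right filler edge crosses only edges of the form $r_iy_i$. So a filler edge has at most $P\le k$ crossings.
* The edge $\ell_iy_i$ crosses $(d-1)(P-i)$ filler edges, $dn$ tuple edges and $(d-1)(i-1)$ frame edges. The total is $k$. The edge $r_iy_i$ is symmetric.
* An edge from $y_i$ to $Z_i$ has $(d-1)(P-1)+c_j=k$ crossings, for the appropriate $j$.
* An edge of a positive tuple star crosses the $P$ edges $\ell_iy_i$, the edges of at most $P-dn$ blocks, at most $2dn-d$ tuple edges, and nothing else. Since $d\ge3$, the total is at most
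$$P+(d-2)(P-dn)+2dn-d\ \le\ (d-1)P+dn-d\ =\ k-1 .$$
Negative tuple stars are symmetric.

By Section 5.1 and Lemma 12, $\mathrm{OPT}\le k$ holds if and only if $\Phi$ is satisfiable. ∎

## 6. Remarks

The constants in Theorem 1 are large, and the scheme is not intended as a practical replacement for the median heuristic. Two questions remain open. The first is whether the polylogarithmic factor in the exponent of Theorem 1 can be removed. The second is the exact complexity when all degrees in $Y$ are at most 2 but the graph is not a forest of 2-stars.
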